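\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\oN}{\overline{N}}
\newcommand{\oP}{\overline{P}}
\newcommand{\op}{\overline{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}
\title[Rank differences and $p$-adic $L$-functions]{Overpartition rank differences and $p$-adic $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lovejoy and Osburn found the generating functions for the rank differences of overpartitions modulo $\ell=3$ and $5$. We show that the rank differences modulo any power of $\ell$, taken at $\ell^{2J}n$, converge $\ell$-adically, and we evaluate the limits in terms of Kubota--Leopoldt $L$-functions. It follows that the Iwasawa $\lambda$-invariants of imaginary quadratic fields at $3$ and $5$ can be read off from overpartition ranks. It also follows that every non-trivial rank difference modulo a power of $3$ lies in each residue class modulo $3^a$ on a set of positive lower density. For all larger primes, we express the $L$-values linearly in limits of rank differences.
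\end{abstract}

\maketitle

\section{Introduction}
Dyson \cite{Dy} defined the rank of a partition by subtracting the number of parts from the largest part. He guessed that its residues modulo $5$ and $7$ account for two of Ramanujan's congruences for the partition function $p(n)$. Atkin and Swinnerton-Dyer \cite{ASD} confirmed this by computing all of the rank differences for these two moduli.

The same statistic makes sense for overpartitions, that is, for partitions in which one copy of each part size may carry a bar. Let $\op(n)$ count the overpartitions of $n$, let $\oN(m,n)$ count those of rank $m$, and let $\oN(s,N,n)$ count those whose rank is $s$ modulo $N$. Lovejoy and Osburn \cite{LO} expressed the generating functions for the differences $\oN(s,N,n)-\oN(t,N,n)$ through infinite products and Lambert series when $N=3$ or $5$. There are now formulas for $N=7$ \cite{JS} and for general moduli \cite{LO3}, and the counts are known to satisfy congruences in arithmetic progressions \cite{BL1}.

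Much less is known about the arithmetic meaning of the integers which these formulas produce. For $N=2$, Bringmann and Lovejoy \cite{BL2} related them to Hurwitz class numbers. For $N=3$ and $5$ they grow too quickly for an identity of that kind. We shall see that they nevertheless carry class numbers, regulators and Iwasawa invariants, provided that they are read $\ell$-adically. For example, we shall prove that in $\ZZ_3$,
\begin{equation}\label{example}
\lim_{J\to\infty}\Bigl(\oN(0,3,9^J)-\oN(1,3,9^J)\Bigr)=-\frac{\sqrt3\,\log_3(2+\sqrt3)}{\log_3 2},
\end{equation}
where $\log_3$ is the $3$-adic logarithm. By \cite[Theorem 1.1]{LO} the sequence on the left begins $2,4,796$. Both $796$ and the right hand side are $13$ modulo $27$.

To state the general result we need some notation. Let $\ell$ be an odd prime and put
$$
\cO_n(z):=\sum_{m\in\ZZ}\oN(m,n)z^m,\qquad
K_u(z):=\frac{(1-z)(1+z^u)}{(1+z)(1-z^u)}\quad(u\in\ZZ_\ell^\times).
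$$
We regard these as elements of $\ZZ_\ell[[z-1]]$, with the topology of coefficientwise convergence. Reduction modulo $z^{\ell^j}-1$ is continuous, and it sends $\cO_n(z)$ to $\sum_s\oN(s,\ell^j,n)z^s$. For an odd primitive character $\psi$ modulo $\ell^j$ with values in $\overline{\QQ}_\ell$, and a primitive $\ell^j$th root of unity $\zeta$, let
\begin{equation}\label{Rpsi}
\cR_\psi(n):=\sum_{a}\overline\psi(a)\frac{1+\zeta^a}{1-\zeta^a}\,\cO_n(\zeta^a)\Big/\sum_{a}\overline\psi(a)\frac{1+\zeta^a}{1-\zeta^a},
\end{equation}
where $a$ runs over $(\ZZ/\ell^j\ZZ)^\times$. The denominator is a non-zero multiple of $L(0,\psi)$, and $\cR_\psi(n)$ is a fixed linear combination of the rank differences modulo $\ell^j$.

Throughout, $\chi$ denotes the quadratic character of $\QQ(\sqrt{-n})$. A star on a complex $L$-function means that its Euler factor at $\ell$ is removed, and $L_\ell$ is the Kubota--Leopoldt $L$-function. For squarefree $n$, set
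\begin{equation}\label{Pn}
P_n(x):=\begin{cases}1&\text{if } n\equiv1,2\pmod4,\\ (1+x)(2+x)/2&\text{if } n\equiv3\pmod8,\\ (2+x+x^2)/2&\text{if } n\equiv7\pmod8.\end{cases}
\end{equation}

\begin{thm}\label{main}
Let $\ell=3$ or $5$. For every $n\geq1$ there is a $\ZZ_\ell$-valued measure $\mu_n$ on $\ZZ_\ell^\times$, given explicitly by \eqref{mun}, such that
\begin{equation}\label{maineq}
\lim_{J\to\infty}\cO_{\ell^{2J}n}(z)=\int_{\ZZ_\ell^\times}K_u(z)\,d\mu_n(u),
\end{equation}
uniformly in $n$. If $n$ is squarefree, then
\begin{equation}\label{moments}
\int_{\ZZ_\ell^\times}u^k\,d\mu_n(u)=(-1)^n\,\frac{P_n(2^k)}{1+2^k}\cdot\frac{L^*(1-k,\chi)}{\zeta^*(1-2k)}
\end{equation}
for all odd $k\geq1$. If in addition $\psi$ is an odd primitive character of $\ell$-power conductor greater than $3$, then
\begin{equation}\label{psieq}
\lim_{J\to\infty}\cR_\psi(\ell^{2J}n)=(-1)^n\,\frac{P_n(\psi(2))}{1+\psi(2)}\cdot\frac{L_\ell(1,\psi\chi)}{L_\ell(1,\psi^2)}.
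\end{equation}
\end{thm}

The character of conductor $3$ gives a limiting form of \eqref{psieq}. Let $n\equiv1,2\pmod 4$ be squarefree and prime to $3$, and let $h$ and $\varepsilon$ be the class number and fundamental unit of $\QQ(\sqrt{3n})$. Then
\begin{equation}\label{mod3}
\lim_{J\to\infty}\Bigl(\oN(0,3,9^Jn)-\oN(1,3,9^Jn)\Bigr)=(-1)^n\,\frac{3h\log_3\varepsilon}{\sqrt{3n}\,\log_32},
\end{equation}
and \eqref{example} is the case $n=1$.

Our first application identifies how close the rank comes to being equidistributed modulo powers of $\ell$.

\begin{thm}\label{lambda}
Let $n$ be squarefree, and let $\lambda$ be the Iwasawa $\lambda$-invariant of the cyclotomic $\ZZ_\ell$-extension of $\QQ(\sqrt{-n})$.

\smallskip
\noindent\textup{(i)} Let $\ell=3$ and $n\neq3$. Put $\lambda'=\lambda+1$ if $n\equiv3\pmod8$, and $\lambda'=\lambda$ otherwise. For all large $J$, the multiplicity of $z=1$ as a root of $\cO_{9^Jn}(z)$ modulo $3$ is
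$$
e=\begin{cases}0&\text{if }\lambda'=0,\\ 3\lambda'-1&\text{if $\lambda'$ is odd},\\ 3\lambda'-2&\text{otherwise}.\end{cases}
$$
Thus $\lambda'=\lceil e/3\rceil$, and the rank differences modulo $3^j$ at $9^Jn$ are all divisible by $3$ if and only if $\lambda'\geq3^{j-1}$.

\smallskip
\noindent\textup{(ii)} Let $\ell=5$. Let $\psi$ have conductor $5^j$, where $j\geq2$ and $4\cdot5^{j-2}>\lambda$, and suppose that $\psi(a)\equiv a$ modulo the maximal ideal of $\ZZ_5[\psi]$. Then $\lim_J\cR_\psi(25^Jn)$ generates the $\lambda$th power of this ideal.
\end{thm}

The second application concerns the distribution of rank differences in residue classes. Newman \cite{Ne} conjectured that $p(n)$ meets every residue class infinitely often, and this has just been proved for moduli prime to $6$ \cite{New}. One expects each class to have positive density, but modulo $2$, for instance, the best known count up to $X$ is $\gg X^{4/5}/\log X$ \cite{Wa}. For overpartitions and powers of $3$ we obtain the full order of magnitude.

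\begin{thm}\label{density}
Let $j\geq1$, and let $c(n)$ be one of
$$
\op(n),\qquad\oN(s,3^j,n),\qquad\oN(s,3^j,n)-\oN(t,3^j,n),
$$
where $s\not\equiv\pm t\pmod{3^j}$ in the last case. For every $a\geq1$ and every integer $r$, the set of $n$ with $c(n)\equiv r\pmod{3^a}$ has positive lower density.
\end{thm}

For larger primes the ranks still determine the $L$-values, by a formula whose coefficients do not depend on the quadratic field.

\begin{thm}\label{general}
Let $\ell\geq5$ be prime, and let $\psi$ be a primitive character modulo $\ell^j$ with $\psi(a)\equiv a$ modulo the maximal ideal of $\ZZ_\ell[\psi]$. Then $\cR^*_\psi(n):=\lim_J\cR_\psi(\ell^{2\cdot J!}n)$ exists for every $n$. Moreover, there are $\gamma_1,\dots,\gamma_B\in\ZZ_\ell[\psi]$, depending only on $\psi$, such that for all squarefree $n$,
$$
\Bigl(1-\frac{\psi(2)\chi(2)}2\Bigr)L_\ell(1,\psi\chi)=\sum_{m=1}^B(-1)^{nm}\gamma_m\sum_{\substack{d\mid m\\ d\text{ odd}}}\frac{\psi(d)\chi(d)}{d}\,\cR^*_\psi\Bigl(\frac{nm^2}{d^2}\Bigr).
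$$
\end{thm}

We prove these theorems by treating all of the moduli $\ell^j$ at once. The ranks of the overpartitions of $n$ define a measure on $\ZZ_\ell$, and we study its moments. A differential equation of Bringmann, Lovejoy and Osburn \cite{BLO}, modelled on one of Atkin and Garvan \cite{AG}, shows that all but one of the moments are modular up to a derivative. Derivatives disappear along $\ell^{2J}n$. For $\ell=3$ and $5$ so do cusp forms, and only an Eisenstein series is left. The one remaining moment is mock modular, and it is forced by the fact that a measure is bounded.

The idea of recovering $p$-adic $L$-values by iterating $U_p$ is due to Serre \cite{Se}, and the interpolation of Cohen's Eisenstein series is due to Koblitz \cite{Ko}. Iterates of $U_\ell$ have been applied to partition functions and smallest parts functions in \cite{ABL,FKO,Tr}. The congruence between $\op(3n)$ and sums of five squares in \cite{LO2} foreshadows Theorem \ref{main} at $z=1$, modulo $3$. The use of the Davenport--Heilbronn theorem through a congruence modulo $3$ in half-integral weight goes back to James \cite{Ja}.

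Section 2 sets up the measures, modular forms and generating functions that we need. In Section 3 we construct the Eisenstein series and the measures $\mu_n$. Section 4 contains two lemmas on the operator $U_{\ell^2}$, and Section 5 contains the proofs of the theorems.

We should be clear about what is not proved. For $\ell\geq7$ the degree estimate in Lemma \ref{contract} leaves room for cusp forms, and we have no closed formula for the individual limits. Theorem \ref{density} is confined to the prime $3$ because it rests on the mean value of $3$-torsion in class groups. Finally, our argument uses the non-zero constant term of the overpartition generating function, and it says nothing about the density problem for $p(n)$.

\section{Preliminaries}
We begin with measures; see \cite[Chapters 7 and 12]{Wash} for background. A $\ZZ_\ell$-valued measure $\nu$ on $\ZZ_\ell$ is identified with $\int z^x\,d\nu(x)\in\ZZ_\ell[[z-1]]$. The coefficient of $(z-1)^a$ is then $\int\binom xa d\nu$. If $z=e^v$, the coefficient of $v^k$ is $\frac1{k!}\int x^k\,d\nu$.

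Let $\Lambda$ be the convolution ring of $\ZZ_\ell$-valued measures on $\ZZ_\ell^\times$, modulo the relation $[-1]=-1$. Here $[u]$ is the point mass at $u$. Every element of $\Lambda$ is represented by a unique odd measure. For $\rho\in\Lambda$ we write $\rho(k)=\int u^k\,d\rho$ and $\rho(\psi)=\int\psi\,d\rho$, where $k$ and $\psi$ are odd. The ring $\Lambda$ is a product of power series rings over $\ZZ_\ell$, called branches, one for each odd class of $k$ modulo $\ell-1$. An element is a unit on a branch exactly when $\rho(k)$ is a unit for one $k$ in that class.

Let $\omega$ be the Teichm\"uller character. The Kubota--Leopoldt $L$-function of an odd quadratic character $\chi$ is an element $\cL_\chi$ of the total ring of fractions of $\Lambda$ with
$$
\cL_\chi(k)=L^*(1-k,\chi)\quad(k\geq1),\qquad\cL_\chi(\psi)=L_\ell(1,\psi\chi).
$$
It is integral on every branch with $\chi\omega^k\neq1$. If $\ell=3$ and $\chi=\omega$, then $(1+[2])\cL_\chi$ is integral. Similarly, pushing the $\ell$-adic zeta function forward by $u\mapsto u^2$ gives an element $\cZ$ with
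$$
\cZ(k)=\zeta^*(1-2k)\quad(k\geq1),\qquad\cZ(\psi)=L_\ell(1,\psi^2),
$$
and $(1-[4])\cZ$ is integral.

The ring $\Lambda$ acts by $[u]G(z)=G(z^u)$ on the series $G\in(z-1)^{-1}\ZZ_\ell[[z-1]]$ which satisfy $G(1/z)=-G(z)$. Conjugation gives $\cO_n(1/z)=\cO_n(z)$ \cite{Lo}, so that
$$
\cA_n(z):=\frac{1+z}{1-z}\,\cO_n(z)
$$
is such a series. Note that $\cO_0=1$. We define $q$-series $A_k$, with constant terms $a_k$, by
$$
\sum_{n\geq0}\cA_n(e^v)q^n=\sum_{\substack{k\geq-1\\ k\text{ odd}}}A_k(q)v^k.
$$
Each $A_k$ has rational coefficients with bounded denominators. We have $A_{-1}=-2\oP$, where
$$
\oP:=\sum_{n\geq0}\op(n)q^n=\frac{(-q)_\infty}{(q)_\infty}=\frac1\vartheta,\qquad\vartheta:=\sum_{n\in\ZZ}(-1)^nq^{n^2},
$$
and $(a)_\infty=\prod_{i\geq0}(1-aq^i)$. The next lemma allows us to ignore $A_1$.

\begin{lem}\label{bounded}
Let $\Delta_i\in\ZZ_\ell[[z-1]]$ satisfy $\Delta_i(1/z)=\Delta_i(z)$. Suppose that for every odd $k\neq1$ the coefficient of $v^k$ in $\cA_0(e^v)\Delta_i(e^v)$ tends to $0$ as $i\to\infty$. Then $\Delta_i\to0$.
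\end{lem}

\begin{proof}
The ring $\ZZ_\ell[[z-1]]$ is compact. Any limit point $\Delta$ of the sequence satisfies $\frac{1+z}{1-z}\Delta=c\log z$ for some $c\in\QQ_\ell$. The left side has integral coefficients, while $\log z$ has unbounded denominators. Hence $c=0$ and $\Delta=0$.
\end{proof}

We turn to modular forms. Write $\Theta=q\frac d{dq}$, and let $U_d$ and $V_d$ send $\sum c(n)q^n$ to $\sum c(dn)q^n$ and $\sum c(n)q^{dn}$. We abbreviate
$$
U:=U_{\ell^2}.
$$
Limits of $q$-series are always taken $\ell$-adically and uniformly in the coefficients. For even $w\geq2$ let $G_w=-B_w/2w+\sum\sigma_{w-1}(n)q^n$, and let $E_w$ be its multiple with constant term $1$.

Let $M_w$ be the space of holomorphic forms of weight $w$ on $\Gamma_0(2)$ over $\QQ_\ell$. We use the standard forms
$$
X:=2E_2(q^2)-E_2(q)\in M_2,\quad Y:=\vartheta^8\in M_4,\quad Z:=\sum_{\substack{m,r\geq1\\ r\text{ odd}}}m^3q^{mr}\in M_4,
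$$
which satisfy
\begin{equation}\label{XYZ}
X^2=Y+64Z,\qquad E_4=Y+256Z.
\end{equation}
The only zero of $Y$ is a simple one at the cusp $0$, and the only zero of $Z$ is a simple one at $\infty$. If $w=4r+2\epsilon$ with $\epsilon\in\{0,1\}$, then the products $X^\epsilon Y^{r-i}Z^i=q^i+\cdots$, for $0\leq i\leq r$, are a $\ZZ_\ell$-basis of the integral forms in $M_w$.

Put $Q=X$ if $\ell=3$ and $Q=E_{\ell-1}$ otherwise, so that $Q\in M_{\ell-1}$ and $Q\equiv1\pmod\ell$. We write $w_i\to w$ when, for each $a$, we eventually have $w_i\equiv w\pmod{(\ell-1)\ell^a}$. Let $\cM_w$ be the set of limits of sequences $f_i\in\bigcup_{b\geq0}Y^{-b}M_{w_i+4b}$ with $w_i\to w$. These are Serre's $\ell$-adic modular forms \cite{Se}, with poles allowed at the cusp $0$.

Multiplying by powers of $Q^{\ell^a}$, we may make the weights $w_i$ as large as we like, and we may give two such sequences the same weights. Thus $\cM_w$ is a closed $\QQ_\ell$-vector space, $\cM_w\cM_{w'}\subseteq\cM_{w+w'}$, and $Q^{-1}\in\cM_{1-\ell}$. The Hecke operator $T(\ell)=U_\ell+\ell^{w_i-1}V_\ell$ preserves the spaces containing the $f_i$. Taking $w_i$ large shows that $U_\ell$ preserves $\cM_w$, and then solving for $V_\ell f_i$ shows that $V_\ell$ does too. We also recall from \cite[\S2.1]{Se} that $G_2$ is an $\ell$-adic modular form of weight $2$ and level $1$. Hence $G_2(q),G_2(q^2)\in\cM_2$.

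\begin{lem}\label{pde}
For odd $k\geq3$ we have $k(k-1)A_k+4\Theta A_{k-2}\in\oP\cM_{k+1}$.
\end{lem}

\begin{proof}
The partial differential equation for the overpartition rank \cite{BLO} may be written as
$$
\Bigl(4\Theta+\bigl(z\tfrac\partial{\partial z}\bigr)^2\Bigr)\sum_{n\geq0}\cA_n(z)q^n=\frac{2z(1+z)}{(1-z)^3}\cdot\frac{(q)_\infty^5(-zq)_\infty(-q/z)_\infty}{(-q)_\infty(zq)_\infty^3(q/z)_\infty^3}.
$$
The right hand side equals
$$
\frac{2z(1+z)}{(1-z)^3}\,\oP\prod_{m\geq1}\frac{(1-q^m)^6}{(1-zq^m)^3(1-q^m/z)^3}\cdot\frac{(1+zq^m)(1+q^m/z)}{(1+q^m)^2}.
$$
Setting $z=e^v$ and expanding the logarithm of each factor turns this into
$$
-\frac4{v^3}\,\oP\,\exp\Biggl(2\sum_{\substack{w\geq2\\ w\text{ even}}}\bigl(4G_w(q)-2^wG_w(q^2)\bigr)\frac{v^w}{w!}\Biggr).
$$
Now compare the coefficients of $v^{k-2}$.
\end{proof}

\section{Eisenstein series identities}
In this section we find an explicit element of $\oP M_{k+1}$ and interpolate its coefficients. For a prime $p$ and $b\geq0$, put
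$$
h_{p,b}(x):=\sum_{i=0}^b\Bigl(\frac{x^2}p\Bigr)^i-\frac{\chi(p)x}p\sum_{i=0}^{b-1}\Bigl(\frac{x^2}p\Bigr)^i,\qquad h_{p,-1}:=0.
$$
Let $k\geq3$ be odd. Cohen \cite{Co} constructed a form $C_k=\sum H(k,n)q^n$ of weight $k+\frac12$ on $\Gamma_0(4)$. Its coefficients are $H(k,0)=\zeta(1-2k)$, $H(k,n)=0$ for $n\equiv1,2\pmod4$, and
$$
H(k,Df^2)=L(1-k,\chi)\prod_{p^b\Vert f}h_{p,b}(p^k),
$$
where $-D<0$ is a fundamental discriminant with character $\chi$. Define
$$
\cE_k:=\sum_{n\geq0}(-1)^n\,\frac{2^kH(k,n)+H(k,4n)}{(1+2^k)\zeta(1-2k)}\,q^n=1+\cdots.
$$

\begin{lem}\label{eis}
For odd $k\geq3$ we have $\cE_k\in\oP M_{k+1}$.
\end{lem}

\begin{proof}
Let $q=e^{2\pi i\tau}$, and let $W$ be the involution
$$
(Wf)(\tau)=(-2i\tau)^{-k-1/2}f(-1/4\tau).
$$
The transformation law for the components of a form in the plus space \cite[\S5]{EZ} says that
\begin{equation}\label{W}
WU_4C_k=i^{k+1}2^kC_k.
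\end{equation}
Hence $f=2^kC_k+U_4C_k$ satisfies $Wf=i^{k+1}f$. The product $g=f\sum_{n\in\ZZ}q^{n^2}$ is therefore a holomorphic form of weight $k+1$ with $g(-1/4\tau)=(2\tau)^{k+1}g(\tau)$. It follows that $g(\tau+\frac12)$ is invariant in weight $k+1$ under $\left(\begin{smallmatrix}-1&-1\\2&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. These matrices generate $\Gamma_0(2)$, and $g(\tau+\frac12)$ is a non-zero multiple of $\vartheta\cE_k$.
\end{proof}

For $n\geq1$ write $4n=Df^2$, where $-D$ is the discriminant of $\QQ(\sqrt{-n})$. If $2^a\Vert f$, put $P_n(x):=h_{2,a}(x)+xh_{2,a-1}(x)$. This agrees with \eqref{Pn} for squarefree $n$. For $\ell=3$ or $5$, we define
\begin{equation}\label{mun}
\mu_n:=(-1)^n\,\frac{P_n([2])\,\cL_\chi}{(1+[2])\,\cZ}\prod_{\substack{p^b\Vert f\\ p\neq2,\ell}}h_{p,b}([p]).
\end{equation}

\begin{lem}\label{measure}
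Let $\ell=3$ or $5$. Then $(1+[2])\cZ$ is a unit of $\Lambda$, and $\mu_n\in\Lambda$. For odd $k\geq3$ we have
$$
\lim_{J\to\infty}U^J\cE_k=1+\sum_{n\geq1}\mu_n(k)q^n.
$$
\end{lem}

\begin{proof}
The element $1-[2]$ is a unit, because $2^k\not\equiv1\pmod\ell$ for odd $k$. Thus $(1+[2])\cZ=(1-[4])\cZ/(1-[2])$ is integral. For $\ell=3$ its value at $k=1$ is $1/2$. For $\ell=5$ its values at $k=1$ and $k=3$ are $1$ and $9(5^5-1)/252$. So it is a unit in both cases.

The numerator of \eqref{mun} is plainly integral unless $\ell=3$ and $D=3$. In that case $a\geq1$ and $\chi(2)=-1$, and $h_{2,b}(-1)=1$ for all $b\geq0$. Hence $1+x$ divides $P_n(x)$, and the numerator is again integral.

For $n\geq1$, the coefficient of $q^n$ in $\cE_k$ is
$$
(-1)^n\,\frac{P_n(2^k)L(1-k,\chi)}{(1+2^k)\zeta(1-2k)}\prod_{\substack{p^b\Vert f\\ p\neq2}}h_{p,b}(p^k).
$$
Replacing $n$ by $\ell^{2J}n$ changes only the factor $h_{\ell,b}(\ell^k)$, in which $b$ increases by $J$. This factor tends uniformly to $(1-\chi(\ell)\ell^{k-1})/(1-\ell^{2k-1})$. The remaining factors are $\ell$-adically bounded, so the last assertion follows.
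\end{proof}

For Theorem \ref{general} we also need the constant term of the Shimura lift.

\begin{lem}\label{shimura}
Let $k\geq3$ be odd, let $n$ be squarefree, and let $\sum c(m)q^m$ be a holomorphic form of weight $k+\frac12$ on $\Gamma_0(4)$. Then
$$
\frac{c(0)}2\bigl(1-\chi(2)2^{k-1}\bigr)L(1-k,\chi)+\sum_{m\geq1}\sum_{\substack{d\mid m\\ d\text{ odd}}}\chi(d)d^{k-1}c\Bigl(\frac{nm^2}{d^2}\Bigr)q^m
$$
is a holomorphic form of weight $2k$ on $\Gamma_0(2)$.
\end{lem}

\begin{proof}
For cusp forms this is the theorem of Shimura and Niwa \cite{Sh,Ni}. Only the cusps $\infty$ and $0$ can carry constant terms, and \eqref{W} shows that $C_k$ and $U_4C_k$ span a complement of the cusp forms. Let $G=L(1-k,\chi)G_{2k}$ and $G'=G-\chi(2)2^{k-1}V_2G$. The formula for $H(k,Df^2)$ shows that the lifts of $C_k$ and $U_4C_k$ are $G'$ and $U_2G'$ if $D=n$, and that they are $V_2G$ and $G$ if $D=4n$.
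\end{proof}

\section{Two lemmas}
We now study the action of $U$ on the spaces $\oP\cM_w$.

\begin{lem}\label{stable}
For every odd prime $\ell$, the operator $U$ maps $\oP\cM_w$ into itself.
\end{lem}

\begin{proof}
We have $U(\oP g)=\oP\,U(\xi g)$, where $\xi=\vartheta(q^{\ell^2})/\vartheta(q)$. It is therefore enough to show that $\xi\in\cM_0$. Now
$$
\xi=Y^{(\ell^2-1)/8}\,Q^{-(\ell+1)/2}\Bigl(Y(q^{\ell^2})\,Y^{-\ell^2}Q^{4(\ell+1)}\Bigr)^{1/8}.
$$
The series in parentheses lies in $\cM_0$ and is $1$ modulo $\ell$, so the binomial series for its eighth root converges in $\cM_0$. The factor in front also lies in $\cM_0$.
\end{proof}

For odd $k$, let $\cN_k$ be the set of limits of sequences $f_i(-q)$, where $f_i$ is a holomorphic form of weight $k_i+\frac12$ on $\Gamma_0(4)$ over $\QQ_\ell$ and $k_i\to k$. As before, we may take the $k_i$ large, and $\cN_k$ is a closed vector space. It is stable under $U$, because the Hecke operator $T(\ell^2)$ is congruent to $U$ modulo $\ell^{k_i-1}$ on integral forms.

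\begin{lem}\label{contract}
Let $k$ be odd and let $F\in\oP\cM_{k+1}$.

\smallskip
\noindent\textup{(i)} For every odd prime $\ell$, the sequence $U^{J!}F$ converges to some $F^*\in\cN_k$, and $U^{J!}F^*\to F^*$.

\smallskip
\noindent\textup{(ii)} If $\ell=3$ or $5$ and $F$ has constant term $0$, then $U^JF\to0$.
\end{lem}

\begin{proof}
We may assume that $F=\oP g$ is integral. Put $c=(\ell^2-1)/8$ and $\cT g=U(Y^cg)$. Since $\xi\equiv Y^c\pmod\ell$, we have
$$
U^JF\equiv\oP\,\cT^Jg\pmod\ell.
$$
Write $g\equiv Y^{-b}g_0\pmod\ell$, where $g_0$ is an integral holomorphic form of weight at least $2$. On such forms $U_\ell\equiv T(\ell)\pmod \ell$. If $b\geq1$, then
$$
\cT g\equiv Y^{-(b-1)}\,U\bigl(Y^{c-1+(\ell^2-1)(b-1)}g_0\bigr)\pmod\ell,
$$
so each application of $\cT$ lowers $b$ until $b=0$. At that stage $Y^cg_0$ vanishes at the cusp $0$, and $T(\ell)$ preserves this property. Hence for every large $J$ there is an integral $g_1\in M_w$, with $w\equiv k-3\pmod{\ell-1}$, such that
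\begin{equation}\label{nopole}
\cT^Jg\equiv Yg_1\pmod\ell.
\end{equation}

To prove (i), set $F_0=\vartheta^7g_1Q^{(k-3-w)/(\ell-1)}$. This lies in both $\cN_k$ and $\oP\cM_{k+1}$. By \eqref{nopole} and Lemma \ref{stable}, we have $U^JF=F_0+\ell F_1$ with $F_1\in\oP\cM_{k+1}$ integral. Repeating the argument with $F_1$, we find that for each $a$ and all large $J$, the series $U^JF$ is congruent modulo $\ell^a$ to an element of $\cN_k$. That element is congruent to $f(-q)$ for an integral form $f$ of some weight $k'+\frac12$ with $k'>a$. The reductions modulo $\ell^a$ of the integral forms of this weight make up a finite set on which $U$ acts. So $U^JF$ is eventually periodic modulo every power of $\ell$, and (i) follows.

To prove (ii), note first that \eqref{XYZ} gives $Z\equiv1-Y$ modulo both $3$ and $5$. Modulo $3$ we have $X\equiv1$, so the reductions of holomorphic forms lie in the polynomial ring $\FF_3[Y]$. Here
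$$
\Theta Y=-16Y\sum_{\substack{m,r\geq1\\ r\text{ odd}}}mq^{mr}\equiv-YZ\pmod3.
$$
Modulo $5$ we have $X^2\equiv2Y-1$, so an integral form of weight $w$ reduces to a polynomial in $X$ of degree at most $w/2$. Here $6\Theta X=E_2X-2X^2+E_4$ and $E_2\equiv E_6\pmod5$, so $\Theta X$ reduces to a polynomial of degree at most $4$.

In both cases normalize the degree so that $\deg Y=2$. Then $\Theta$ raises degrees by at most $(\ell+1)/2$. The congruence $(U_\ell f)^\ell\equiv f-\Theta^{\ell-1}f$ now gives
$$
\ell\deg U_\ell f\leq\deg f+\frac{\ell^2-1}2
$$
for the reduction $f$ of any holomorphic form. Applying this twice, starting from $Y^cf$, we obtain
\begin{equation}\label{degree}
\ell^2\deg\cT f\leq\deg f+(\ell^2-1)\,\frac{2\ell+3}4.
\end{equation}

Since $F$ has constant term $0$, the constant term of $g_1$ in \eqref{nopole} is divisible by $\ell$. So for large $J$ the reduction of $\cT^Jg$ is a multiple of $YZ$, and it is either $0$ or of degree at least $4$. But $(2\ell+3)/4<4$, and \eqref{degree} shows that $\cT$ strictly lowers any degree which is at least $4$. Therefore $U^JF\equiv0\pmod\ell$ for some $J$. By Lemma \ref{stable} the same reasoning applies to $\ell^{-1}U^JF$, and (ii) follows by induction.
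\end{proof}

\section{Proofs of Theorems \ref{main}--\ref{general}}
We begin with the limit formula.

\begin{proof}[Proof of Theorem \ref{main}]
Let $k\geq3$ be odd, and let $F\in\oP\cM_{k+1}$ have constant term $\alpha$. By Lemma \ref{eis}, we may apply Lemma \ref{contract}(ii) to $F-\alpha\cE_k$. Together with Lemma \ref{measure}, this gives
\begin{equation}\label{limF}
U^JF\longrightarrow\alpha\Bigl(1+\sum_{n\geq1}\mu_n(k)q^n\Bigr).
\end{equation}
Since $A_{k-2}$ has bounded denominators, $U^J\Theta A_{k-2}\to0$. Lemma \ref{pde} and \eqref{limF} therefore yield
\begin{equation}\label{limA}
U^JA_k\longrightarrow a_k\Bigl(1+\sum_{n\geq1}\mu_n(k)q^n\Bigr).
\end{equation}
This also holds for $k=-1$. Indeed, apply \eqref{limF} to $F=\oP Q^{\ell^i}$ with $k=(\ell-1)\ell^i-1$ and $i\geq1$. Modulo $\ell^{i+1}$ we have $F\equiv\oP$ and $\mu_n(k)\equiv\mu_n(-1)$, and we may let $i\to\infty$.

On the other hand, $\cA_0(z)K_u(z)=\cA_0(z^u)$, so that
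$$
\cA_0(e^v)\int K_u(e^v)\,d\mu_n(u)=\sum_ka_k\mu_n(k)v^k.
$$
Take any sequence of pairs $(J_i,n_i)$ with $J_i\to\infty$. By \eqref{limA}, the series
$$
\Delta_i=\cO_{\ell^{2J_i}n_i}-\int K_u\,d\mu_{n_i}(u)
$$
satisfy the hypothesis of Lemma \ref{bounded}, and so they tend to $0$. This proves \eqref{maineq}, including its uniformity in $n$.

Equation \eqref{moments} is immediate from \eqref{mun}. Substituting \eqref{maineq} into \eqref{Rpsi} and replacing $a$ by $au^{-1}$ shows that $\cR_\psi(\ell^{2J}n)\to\mu_n(\psi)$, which is \eqref{psieq}.

It remains to verify \eqref{mod3}. For $\ell=3$ we have $\cR_\omega(n)=\oN(0,3,n)-\oN(1,3,n)$. We compute $\mu_n(\omega)$ by letting the odd integer $k$ tend to $0$ in $\ZZ_3$. Then $1+2^k\sim-k\log_32$ and $\zeta^*(1-2k)\sim-1/(3k)$, so $(1+[2])\cZ$ takes the value $\frac13\log_32$ at $\omega$. Leopoldt's formula \cite[Theorem 5.24]{Wash} gives $L_3(1,\omega\chi)=2h\log_3\varepsilon/\sqrt{12n}$, and \eqref{mod3} follows.
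\end{proof}

For the two applications we need a few facts about the case $\ell=3$. Put $\pi=1-2[2]\in\Lambda$. Since $\pi\equiv1-[-2]\pmod3$ and $-2$ is a topological generator of $1+3\ZZ_3$, we have $\Lambda/3\Lambda=\FF_3[[\pi]]$. Moreover, an odd measure on $\ZZ_3^\times$ vanishes modulo $3$ on every class modulo $3^j$ if and only if its image in $\FF_3[[\pi]]$ is divisible by $\pi^{3^{j-1}}$. Consider the odd measure
$$
\beta:=\pi\cA_0=1-\frac2{1+z}
$$
on $\ZZ_3$. We have $\beta(3^j\ZZ_3)=0$ and $\beta(x+3^j\ZZ_3)=(-1)^{x+1}$ for $0<x<3^j$. Two consequences are immediate.
\begin{itemize}
\item[(a)] The restriction of $\beta$ to $\ZZ_3^\times$ is a unit of $\Lambda$.
\item[(b)] Every $\nu\in\Lambda\beta$ satisfies $\nu(3S)=\nu(S)$ for all compact open $S\subseteq\ZZ_3$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{lambda}]
We work on the branch $k\equiv1\pmod{\ell-1}$. There $\cL_\chi$ is the Iwasawa series of $L_\ell(s,\chi\omega)$. By the Ferrero--Washington theorem \cite{FW} it is non-zero modulo $\ell$, and by the analytic class number formula its Weierstrass degree is $\lambda$; see \cite[Chapter 7]{Wash}. By \eqref{Pn}, the element $P_n([2])$ is a unit on this branch, except that it has Weierstrass degree $1$ when $\ell=3$ and $n\equiv3\pmod8$. Lemma \ref{measure} now shows that $\mu_n$ has Weierstrass degree $\lambda'$ for $\ell=3$ and $\lambda$ for $\ell=5$.

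For $\ell=5$, the number $\mu_n(\psi)$ is the value of this power series at the uniformizer $\psi(6)-1$ of $\ZZ_5[\psi]$. The ramification index $4\cdot5^{j-2}$ exceeds $\lambda$, so the value has valuation $\lambda$. This proves (ii).

Now let $\ell=3$, and let $\operatorname{ord}$ denote the order at $z=1$ modulo $3$. By Theorem \ref{main} we have $\cA_{9^Jn}\to\mu_n\cA_0$. Since $z^{-2}-1\equiv(z-1)+\cdots\pmod3$, the operator $\pi$ strictly raises $\operatorname{ord}$, and units of $\Lambda$ preserve it. So the limit of the $\cO_{9^Jn}$ has order $1+\operatorname{ord}(\pi^{\lambda'}\cA_0)$. This is $0$ if $\lambda'=0$. Otherwise it is $1+e_{\lambda'-1}$, where $e_i:=\operatorname{ord}(\pi^i\beta)$.

We determine the $e_i$ by counting. If $i<3^{j-1}$, then by (a) the measure $\pi^i\beta$ is non-zero modulo $3$ on some class modulo $3^j$. As $z^{3^j}-1\equiv(z-1)^{3^j}$, this means that $e_i<3^j$. In particular the $e_i$ are finite and strictly increasing. They are odd, because $\pi^i\beta$ changes sign under $z\mapsto1/z$. Next, for $\nu\in\Lambda\beta$, property (b) and Lucas's theorem give
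$$
\int\binom xa d\nu=\int_{3\ZZ_3}\binom{x/3}a d\nu\equiv\int\Bigl[\binom x{3a}-\binom x{3a+1}+\binom x{3a+2}\Bigr]d\nu\pmod3.
$$
This rules out $\operatorname{ord}\nu=3a+2$. Thus each $e_i$ is $1$ or $3$ modulo $6$. There are exactly $3^{j-1}$ such positive integers below $3^j$, so $e_0,e_1,\dots$ is the complete list $1,3,7,9,13,\dots$ of them.

This gives the stated value of $e$ for the limit, and hence for all large $J$. Finally, the rank differences modulo $3^j$ all vanish modulo $3$ exactly when $\cO_{9^Jn}$ is divisible modulo $3$ by $1+z+\dots+z^{3^j-1}\equiv(z-1)^{3^j-1}$. The condition $e\geq3^j-1$ is equivalent to $\lambda'\geq3^{j-1}$.
\end{proof}

For Theorem \ref{density} we must check that no rank difference is lost in the limit. Fix $N=3^j$, and write $K\{s\}$ for the coefficient of $z^s$ in $K$ modulo $z^N-1$.

\begin{prop}\label{separate}
For every $s$ there is a $u\in\ZZ_3^\times$ with $K_u\{s\}\not\equiv0\pmod3$. If $s\not\equiv\pm t\pmod N$, there is a $u\in\ZZ_3^\times$ with $K_u\{s\}\not\equiv K_u\{t\}\pmod3$.
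\end{prop}

\begin{proof}
Since $K_u(1/z)=K_u(z)$, we may take $s$ and $t$ in $[0,N/2)$. We have $K_1=1$ and
$$
K_{1/2}=1+\frac{2z^{1/2}}{1+z}\equiv1+(-1)^{(N-1)/2}\sum_{|r|<N/2}(-z)^r\pmod{z^N-1}.
$$
These two values of $u$ prove the first assertion. They also prove the second, unless $s$ and $t$ are positive and of the same parity. So assume this, with $s<t$. Then $N\geq9$. Suppose that $K_u\{s\}\equiv K_u\{t\}\pmod3$ for all $u$. Then the same congruence holds for $\frac{1-z}{1+z}\nu$ whenever $\nu\in\Lambda\beta\subseteq\Lambda\cA_0$.

For $0<x<N/2$ put $\delta_x=z^x-z^{-x}$ and $k_x=\frac{1-z}{1+z}\delta_x$. For $r\geq0$, the coefficient of $z^r$ in $k_x$ is $-2(-1)^{x-r}$, $-1$ or $0$ according as $r<x$, $r=x$ or $r>x$. Hence, modulo $3$,
$$
d(x):=(-1)^{x+s}\bigl(k_x\{s\}-k_x\{t\}\bigr)\equiv\begin{cases}1&\text{if }s<x<t,\\-1&\text{if }x=s\text{ or }x=t,\\0&\text{otherwise}.\end{cases}
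$$

Let $0<x<N/6$ be prime to $3$, and let $\delta$ be either $\delta_x-\delta_{N/3+x}$ or $\delta_x+\delta_{N/3-x}$. By (a), some $\nu\in\Lambda\beta$ restricts to $\delta$ on $\ZZ_3^\times$. The measure $\delta$ vanishes on every class modulo $N/3$. By (b) and oddness, $\nu$ therefore vanishes on every class modulo $N$ contained in $3\ZZ_3$, so $\nu\equiv\delta\pmod{z^N-1}$. As $N/3$ is odd, our supposition gives
$$
d(x)\equiv d(N/3-x)\equiv-d(N/3+x)\pmod3.
$$

The triples $\{x,\,N/3-x,\,N/3+x\}$ partition the integers prime to $3$ in $(0,N/2)$, so at least one of them meets $[s,t]$. Such a triple must lie entirely in $[s,t]$. Its middle element is then interior, which forces $x>s$ and $N/3+x=t$. Thus only one triple meets $[s,t]$. But $[x,t]$ contains $2N/9+1$ integers prime to $3$, so $N=9$ and $x=1$. This contradicts $x>s>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{density}]
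The number $c(n)$ is a fixed linear form in the $\cO_n\{s\}$. Let $\phi(u)$ be the same linear form in the $K_u\{s\}$. Then $\phi$ is a continuous odd function on $\ZZ_3^\times$. It is not identically zero modulo $3$, by Proposition \ref{separate} or, when $c=\op$, because $K_1=1$. By Theorem \ref{main} we may fix $J$ so that
\begin{equation}\label{cn}
c(9^Jn)\equiv\int\phi\,d\mu_n\pmod{3^a}\qquad\text{for all }n\geq1.
\end{equation}
Choose $m\geq a$ such that $\phi$ modulo $3^a$ depends only on $u$ modulo $3^m$, and put $I=3^{m-1}$. Fix distinct odd primes
$$
p_0\equiv1\pmod{3^m},\qquad p_1\equiv\dots\equiv p_I\equiv2\pmod{3^m}.
$$

Call $n>1$ good if it is squarefree, $n\equiv1\pmod{12}$, $\chi(p_i)=-1$ for $0\leq i\leq I$, and $3$ does not divide the class number $h(-4n)$. The conditions other than the last select the negative fundamental discriminants in certain progressions, which are $12$ modulo $16$ and prime to $3p_0\cdots p_I$. By the theorem of Davenport and Heilbronn \cite{DH}, in the form given by Nakagawa and Horie \cite{NH}, the $3$-torsion of the class group has mean order $2$ in each such progression. So, in the sense of lower density, at least half of these discriminants have class number prime to $3$. The good $n$ therefore have positive lower density.

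Let $n$ be good. Then $\chi(3)=-1$, and \eqref{moments} gives $\mu_n(1)=-4h(-4n)$. Hence $\mu_n$ is a unit of $\Lambda$. For $0\leq i<I$ and $0\leq b<3^a$, put $f=p_0^bp_1\cdots p_i$. By \eqref{mun} and \eqref{cn},
$$
c(9^Jf^2n)\equiv(2b+1)\int\phi\,d(\eta^i\mu_n)\pmod{3^a},\qquad\eta:=1+\tfrac12[2](1+[2]).
$$
Modulo $3$, the element $\eta-1$ is $\pi$ times a unit. So the elements $\eta^i\mu_n$ with $0\leq i<I$ span $\FF_3[[\pi]]/(\pi^I)$. Integration against $\phi$ is a non-zero linear form on this space, and so the integral above is a unit for some $i$. We may then choose $b$ so that $c(9^Jf^2n)\equiv r\pmod{3^a}$.

The multiplier $9^Jf^2$ is bounded independently of $n$, and distinct squarefree $n$ give distinct integers $9^Jf^2n$. This proves the theorem.
\end{proof}

We finish with the case of an arbitrary prime $\ell\geq5$. Let $\mathfrak o=\ZZ_\ell[\psi]$, with maximal ideal $\mathfrak m$. Let $\mathbf V$ be the closure in $\mathfrak o[[q]]$ of the set of finite sums $\sum f_w$, with $f_w\in M_w\otimes\QQ_\ell(\psi)$, whose $q$-expansions are integral. We use two standard results, for which see also \cite{Go}. The first, due to Katz \cite{Ka}, is that $\langle u\rangle\sum f_w=\sum u^wf_w$ extends to an isometric action of $\ZZ_\ell^\times$ on $\mathbf V$. The second, due to Hida \cite{Hi}, is that the $\mathfrak o$-module
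$$
\mathbf L:=\bigl\{f\in\mathbf V:\ \langle u\rangle f=\psi^2(u)f\text{ for all }u,\text{ and }U_\ell^{J!}f\to f\bigr\}
$$
is finitely generated.

\begin{proof}[Proof of Theorem \ref{general}]
By Lemmas \ref{pde} and \ref{contract}(i), the sequence $U^{J!}A_k$ converges to some $A_k^*\in\cN_k$ for every odd $k\geq-1$ other than $1$. Applying Lemma \ref{bounded} to differences of two terms shows that $\cO_{\ell^{2\cdot J!}n}$ converges. In particular $\cR_\psi^*(n)$ exists.

Let $\cA_n^*$ be the corresponding limit of the $\cA_{\ell^{2\cdot J!}n}$. The series $\cA_n^*(z)-2\cA_n^*(z^2)$ has no pole, so it is an odd measure on $\ZZ_\ell$. Let $c_n\in\Lambda$ be its restriction to $\ZZ_\ell^\times$. Expanding $\psi$ in additive characters by means of a Gauss sum shows that $c_0(\psi)\neq0$ and
\begin{equation}\label{cR}
\cR^*_\psi(n)=c_n(\psi)/c_0(\psi).
\end{equation}
For odd $k$, the series $\sum_nc_n(k)q^n$ is the limit of $(1-2^{k_i+1})k_i!\,A^*_{k_i}$, where $k_i\to k$ and the integers $k_i$ grow without bound. It therefore lies in $\cN_k$ and is fixed by $\lim U^{J!}$.

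Now fix a squarefree $n$ and work on the branch $k\equiv1\pmod{\ell-1}$, where $\cL_\chi$ is integral. Put
$$
s_0:=\frac12\Bigl(1-\frac{\chi(2)}2[2]\Bigr)\cL_\chi c_0,\qquad s_m:=(-1)^{nm}\sum_{\substack{d\mid m\\ (d,2\ell)=1}}\frac{\chi(d)}d[d]\,c_{nm^2/d^2}\quad(m\geq1).
$$
For a continuous function $\phi$ belonging to this branch, let $S(\phi)=\sum_{m\geq0}q^m\int\phi\,ds_m$. Apply Lemma \ref{shimura} to forms of large weight approximating $\sum_mc_m(k)(-q)^m$. The terms with $\ell\mid d$ disappear in the limit, and we find that $S(x^k)$ is a limit of forms in $M_{2k_i}$ with $k_i\to k$. Thus $S(x^k)\in\mathbf V$ and $\langle u\rangle S(x^k)=u^{2k}S(x^k)$. The lift carries $U$ to $U_\ell$, so $S(x^k)$ is fixed by $\lim U_\ell^{J!}$.

On $\ZZ_\ell^\times$, the character $\psi$ is a uniform limit of linear combinations $\phi$ of the functions $x^k$ with $k\equiv1\pmod{\ell-1}$. For these we have $\langle u\rangle S(\phi)=S(\phi(u^2x))$. Passing to the limit gives $S(\psi)\in\mathbf L$.

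The module $\mathbf L$ does not depend on $n$. It is saturated in $\mathfrak o[[q]]$, so $\mathbf L/\mathfrak m\mathbf L$ embeds in $(\mathfrak o/\mathfrak m)[[q]]$. Its image contains no non-zero constant, since $\langle2\rangle$ fixes constants while $\psi^2(2)\equiv4\not\equiv1\pmod{\mathfrak m}$. Hence the coefficients of $q,q^2,\dots$ span the dual of $\mathbf L/\mathfrak m\mathbf L$. By Nakayama's lemma, finitely many of them generate the dual of $\mathbf L$. In particular, there are $\gamma_1,\dots,\gamma_B\in\mathfrak o$ such that
$$
2b_0=\gamma_1b_1+\dots+\gamma_Bb_B\qquad\text{for all }\sum b_mq^m\in\mathbf L.
$$
Applying this to $S(\psi)$, dividing by $c_0(\psi)$ and using \eqref{cR} completes the proof.
\end{proof}

\end{document}
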